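\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Weak subsolutions with superquadratic Hamiltonian]{A short proof of global H\"older regularity\\ for weak subsolutions of elliptic equations\\ with superquadratic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dall'Aglio and Porretta proved that weak subsolutions of divergence form equations with a superquadratic gradient term are H\"older continuous up to the boundary. We give a short, self-contained proof of their theorem. Testing the inequality with a mollifier bounds the derivatives of the mollified subsolution with respect to both center and radius, and the theorem follows by integrating this bound along two segments. The argument works in every bounded Lipschitz domain, with no interior sphere condition, and also yields the universal upper bound for subsolutions.
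\end{abstract}

\maketitle

\section{Introduction and main results}

A gradient term of superquadratic growth forces regularity on mere subsolutions of a second order equation, however degenerate the principal part may be. This was discovered by Capuzzo Dolcetta, Leoni and Porretta \cite{CLP}. They showed that, for $p>2$ and bounded continuous data, bounded viscosity subsolutions of
$$
-{\rm tr}\,(A(x)D^2u)+\la u+|Du|^p=f(x)\qquad\text{in }\Om
$$
are H\"older continuous of exponent $\frac{p-2}{p-1}$, up to the boundary if the latter is regular enough. Barles \cite{Ba} gave a simpler proof in the viscosity setting, using barriers in balls and a dyadic chain of points near the boundary.

Dall'Aglio and Porretta \cite{DP} obtained the corresponding result for distributional subsolutions of
\begin{equation}\label{diseq}
-\dive\,(a(x,u,\nabla u))+\la u+|\nabla u|^p\le f(x)\qquad\text{in }\Om,
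\end{equation}
with $f$ in a Lebesgue space. Their theorem is the starting point of the maximal regularity estimates of Cirant and Verzini \cite{CV}, and Goffi \cite{Go} has extended it to more general operators with Morrey data. The purpose of this note is to give it a direct proof. The statement below is \cite[Theorem 1.1]{DP}, with the uniform interior sphere condition on $\Om$ removed.

\begin{theorem}\label{main}
Let $\Om\subset\R^N$ be a bounded connected open set with Lipschitz boundary, and let $a$ be a Carath\'eodory function such that, for some $\beta>0$,
\begin{equation}\label{growth}
|a(x,s,\xi)|\le\beta(1+|\xi|)\qquad\forall (s,\xi)\in\R\times\R^N,\ \text{a.e. }x\in\Om.
\end{equation}
Let $p>2$, $\la\ge0$ and $f\in L^q(\Om)$, where $q\in[1,\infty]$ and $q>\frac Np$. If $u\in W^{1,p}_{\rm loc}(\Om)$ is a distributional subsolution of \eqref{diseq} with $\la u^-\in L^q(\Om)$, then $u$ has a continuous representative on $\overline\Om$, and
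$$
|u(x)-u(y)|\le K|x-y|^\al\quad\forall x,y\in\overline\Om,\qquad
\al=\min\Big(1-\frac N{pq},\,1-\frac1{p-1}\Big).
$$
The constant $K$ depends only on $p$, $q$, $N$, $\beta$, $\Om$, $\|f\|_{L^q(\Om)}$ and $\|\la u^-\|_{L^q(\Om)}$.
\end{theorem}

The proof in \cite{DP} has four stages. An energy estimate is proved on concentric balls. Morrey's theorem \cite[Theorem 7.19]{GT} turns it into a H\"older estimate on balls that are far from $\partial\Om$. A dyadic chain and a case analysis extend this estimate to every ball contained in $\Om$. Finally, \cite[Lemma 2.6]{CLP} passes from balls to $\overline\Om$, and this is where the interior sphere condition is used. The proof in \cite{Go} likewise goes from an energy estimate to an estimate on balls, and then to the boundary.

Here the last three stages are replaced by the fundamental theorem of calculus. Let $U(z,r)$ be the mollification of $u$ with center $z$ and radius $r$. Taking the mollifier itself as test function gives $|\nabla_{z,r}U|\le K_0r^{\al-1}$ whenever the ball $B_r(z)$ lies inside $\Om$, no matter how close to $\partial\Om$. Two nearby points $x,y$ both see a common ball of radius $r=|x-y|$, and we integrate $\nabla_{z,r} U$ along the segments from $(x,0)$ and $(y,0)$ to $(z,r)$. Interior and boundary points are treated together. No embedding theorem, potential estimate or iteration is needed: apart from elementary inequalities and the basic properties of mollifiers, we only use Lebesgue's differentiation theorem.

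The ingredients have well-known sources. Testing with the square of a cut-off function is the idea of \cite[Lemma 3.1]{DP}, and our Lemma \ref{grad} is a weighted form of that estimate. Deducing H\"older continuity from a gradient bound on an extension to one more variable goes back to Hardy and Littlewood \cite{HL}; see also \cite[Chapter V]{St}. Comparing a point value with an average over a ball seen from that point underlies Sobolev's representation formula \cite{So} and Morrey's own argument \cite{Mo}. The interior sphere condition could also be removed by combining the estimate on balls of \cite{DP} with the local-to-global theorem of Gehring and Martio \cite{GM} for uniform domains. Thus our contribution is the shorter route, which relies on none of these results.

The same test function gives the second theorem stated in the introduction of \cite{DP}, which is obtained there through local $L^s$ estimates and Stampacchia's iteration.

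\begin{theorem}\label{bound}
Let $\Om$, $a$, $p$, $q$, $f$ be as in Theorem \ref{main}, let $\la>0$, and let $u\in W^{1,p}_{\rm loc}(\Om)$ be a distributional subsolution of \eqref{diseq}. Suppose that either
\begin{itemize}
\item[(i)] $a(x,s,\xi)\cdot\xi\ge0$ for all $(s,\xi)$ and a.e.\ $x\in\Om$, or
\item[(ii)] $u\ge0$ in $\Om$.
\end{itemize}
Then $\|u^+\|_{L^\infty(\Om)}\le M$, where $M$ depends only on $p$, $q$, $N$, $\beta$, $\la^{-1}$, $\Om$ and $\|f\|_{L^q(\Om)}$.
\end{theorem}

Theorem \ref{main} is proved in Section 3 and Theorem \ref{bound} in Section 4.

\section{Notation}

We write $u^\pm=\max\{\pm u,0\}$, $B_r(z)$ for the open ball of center $z$ and radius $r$, and $B=B_1(0)$. As in \cite[Section 2]{DP}, the exponent $q$ is always at least $1$ (see Remark \ref{q1}). The assumptions $p>2$ and $q>\frac Np$ give $0<\al<1$.

By a Lipschitz boundary we mean the following: every point of $\partial\Om$ is the center of a ball inside which $\Om$ coincides, in suitable orthonormal coordinates $x=(x',x_N)$, with the epigraph $\{x_N>\psi(x')\}$ of a Lipschitz function $\psi$. Points of $\Om$ trivially have the same property, with $\psi$ constant.

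\begin{definition}
A function $u\in W^{1,p}_{\rm loc}(\Om)$ is a distributional subsolution of \eqref{diseq} if, for all nonnegative $\vp\in C_c^\infty(\Om)$,
\begin{equation}\label{weak}
\into a(x,u,\nabla u)\cdot\nabla\vp\,dx+\into\big(\la u+|\nabla u|^p\big)\vp\,dx\le\into f\vp\,dx .
\end{equation}
\end{definition}

By \eqref{growth}, such a function satisfies, with $g=|f|+\la u^-$ and for the same $\vp$,
\begin{equation}\label{basic}
\into\big(\la u^++|\nabla u|^p\big)\vp\,dx\le\beta\into(1+|\nabla u|)\,|\nabla\vp|\,dx+\into g\,\vp\,dx .
\end{equation}
Section 3 uses only \eqref{basic} and the fact that $g\in L^q(\Om)$.

Fix $\eta\in C_c^\infty(B)$ with $\eta\ge0$ and $\int_B\eta^2=1$. On the open set
$$
D=\big\{(z,r)\in\R^N\times(0,1)\,:\ \overline{B_r(z)}\subset\Om\big\}
$$
we define
$$
U(z,r)=\int_B u(z+r\zeta)\,\eta^2(\zeta)\,d\zeta=\into u\,\vp_{z,r}\,dx,
\qquad \vp_{z,r}(x)=\frac1{r^{N}}\,\eta^2\Big(\frac{x-z}r\Big).
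$$
The second expression shows that $U$ is smooth in $D$. The first gives
\begin{equation}\label{deriv}
\nabla_zU=\int_B\nabla u(z+r\zeta)\,\eta^2\,d\zeta,\qquad
\partial_rU=\int_B\zeta\cdot\nabla u(z+r\zeta)\,\eta^2\,d\zeta .
\end{equation}
Indeed, these identities are clear for smooth $u$, and both sides are continuous with respect to $u\in W^{1,1}(B_r(z))$.

\section{H\"older continuity up to the boundary}

The differential inequality enters only through the next lemma.

\begin{lemma}\label{grad}
Under the assumptions of Theorem \ref{main},
$$
|\nabla_zU(z,r)|+|\partial_rU(z,r)|\le K_0\,r^{\al-1}\qquad\forall(z,r)\in D,
$$
where $K_0$ depends only on $p$, $q$, $N$, $\beta$ and $\|g\|_{L^q(\Om)}$.
\end{lemma}

\begin{proof}
Set $w(\zeta)=|\nabla u(z+r\zeta)|$ and $E=\big(\int_B w^2\eta^2\big)^{1/2}<\infty$. By \eqref{deriv} and the Cauchy--Schwarz inequality, $|\nabla_zU|+|\partial_rU|\le2E$. We take $\vp=\vp_{z,r}$ in \eqref{basic} and drop the term $\la u^+$. Using Jensen's inequality on the left and H\"older's inequality on the right, we get
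\begin{equation}\label{test}
\begin{split}
E^p\le\int_Bw^p\eta^2\,d\zeta
&\le\frac{2\beta}r\int_B(1+w)\,\eta\,|\nabla\eta|\,d\zeta+\int_Bg(z+r\zeta)\,\eta^2\,d\zeta\\
&\le C\,\frac{1+E}r+C\,r^{-N/q},
\end{split}
\end{equation}
with $C=2\beta\|\nabla\eta\|_{L^2}+\|\eta^2\|_{L^{q'}}\|g\|_{L^q(\Om)}$. Multiply by $r^{p(1-\al)}$. Since $r<1$, $(p-1)(1-\al)\ge1$ and $p(1-\al)\ge\frac Nq$, the number $X=r^{1-\al}E$ satisfies $X^p\le C(2+X)$. Hence $X$ is bounded in terms of $C$ and $p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\bf Step 1.} \emph{Nearby points see a common ball.} By compactness, $\overline\Om$ is covered by finitely many balls $B_{R_i}(x_i)$, with $R_i\le1$, such that in each $B_{2R_i}(x_i)$ the set $\Om$ coincides with a Lipschitz epigraph. Let $\ell$ bound the Lipschitz constants, and put $L=2\ell+3$ and $\delta=\min_iR_i/L$.

Let $x,y\in\Om$ with $0<r:=|x-y|<\delta$. Choose $i$ with $x\in B_{R_i}(x_i)$, use the corresponding coordinates, and set $z=x+(2\ell+2)\,r\,e_N$. We claim that, for both $\bar x=x$ and $\bar x=y$,
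\begin{equation}\label{segment}
\big(\bar x+t(z-\bar x),\,tr\big)\in D\qquad\forall t\in(0,1].
\end{equation}
A point of the closed ball with this center and radius has the form $\bar x+tv$, where $v=z+r\zeta-\bar x$ and $|\zeta|\le1$. It is a convex combination of $\bar x$ and $z+r\zeta$, so it is within distance $Lr<R_i$ of $x$ and lies in $B_{2R_i}(x_i)$. Moreover $|v-(2\ell+2)re_N|\le2r$, whence $v_N\ge2\ell r\ge\ell|v'|$. As $\bar x$ belongs to the epigraph, so does $\bar x+tv$. This proves \eqref{segment}.

\smallskip
{\bf Step 2.} \emph{Integration along the two segments.} Assume also that $x$ and $y$ are Lebesgue points of $u$, and let $h(t)$ be the value of $U$ at the point \eqref{segment}. Since $|z-\bar x|\le Lr$, Lemma \ref{grad} gives
$$
|h'(t)|\le Lr\,K_0\,(tr)^{\al-1},
$$
while, as $t\to0$,
$$
|h(t)-u(\bar x)|\le\frac{\max\eta^2}{(tr)^N}\int_{B_{(L+1)tr}(\bar x)}|u-u(\bar x)|\longrightarrow0 .
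$$
Integrating over $(0,1)$ we find $|U(z,r)-u(\bar x)|\le LK_0r^\al/\al$. The value $U(z,r)$ is the same for $\bar x=x$ and $\bar x=y$, so
\begin{equation}\label{near}
|u(x)-u(y)|\le K_1|x-y|^\al,\qquad K_1=2LK_0/\al .
\end{equation}
Thus $u$ is uniformly continuous on its set of Lebesgue points, which has full measure in $\Om$. It extends continuously to $\overline\Om$, and \eqref{near} holds for all $x,y\in\overline\Om$ with $|x-y|<\delta$.

\smallskip
{\bf Step 3.} \emph{Distant points.} Write $\overline\Om$ as a union of $n=n(\Om)$ sets of diameter less than $\delta$. Since $\overline\Om$ is connected, $u(\overline\Om)$ is an interval, and by \eqref{near} it is covered by $n$ sets of diameter at most $K_1\delta^\al$. Its length is therefore at most $nK_1\delta^\al$, which does not exceed $nK_1|x-y|^\al$ when $|x-y|\ge\delta$. The theorem follows with $K=nK_1$.
\end{proof}

\begin{remark}
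The extensions to Morrey data and to other growth conditions, indicated in \cite{DP} and treated in \cite{Go}, affect only Lemma \ref{grad}. For the first, note that \eqref{test} needs only a bound $\int_{B_r(z)}g\le Cr^{N-N/q}$ for $(z,r)\in D$. For the second, suppose that $|a(x,s,\xi)|\le\beta(1+|\xi|^{m-1})$ with $1<m<p$. Replace $\eta^2$ by $\rho=c\,\eta^k$, where $k\ge\frac p{p-m+1}$ is an integer and $\int_B\rho=1$. Then $|\nabla\rho|\le C\rho^{(m-1)/p}$, so $E=(\int_Bw^p\rho)^{1/p}$ satisfies
$$
E^p\le C\,\frac{1+E^{m-1}}r+C\,r^{-N/q}.
$$
The rest of the proof is unchanged, with $\al=\min\big(1-\frac N{pq},\,1-\frac1{p-m+1}\big)$.
\end{remark}

\begin{remark}\label{q1}
The convention $q\ge1$ follows from $q>\frac Np$ when $p\le N$. When $p>N$ it cannot be dropped. Take $\frac Np<q<1$, $\Om=B$, $a=\xi$ and $\la=0$. Given $A,\eps>0$, let $v$ be the periodic piecewise affine function that rises from $A$ to $2A$ with slope $(2A)^p$ and then falls back to $A$ on an interval of length $\eps$. The function $u(x)=\int_0^{x_1}v$ is a subsolution for $f=(|\nabla u|^p-\Delta u)^+$. This $f$ is at most $(2A)^p+A/\eps$ and vanishes outside a set of measure $C_A\,\eps$. Hence $\into f^q\to0$ as $\eps\to0$, while the oscillation of $u$ is at least $2A$.
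\end{remark}

\section{Global boundedness}

The upper bound comes from the term that was dropped in \eqref{test}.

\begin{proof}[\bf Proof of Theorem \ref{bound}]
We first check that $u^+$ satisfies \eqref{basic} with $g=|f|$. This is clear in case (ii). In case (i) we argue as in \cite[Corollary 4.2]{DP}. By mollification, \eqref{weak} holds for nonnegative bounded test functions in $W^{1,p}(\Om)$ with compact support, in particular for $\min\{u^+/\eps,1\}\,\vp$. The resulting term $\eps^{-1}\int_{\{0<u<\eps\}}a(x,u,\nabla u)\cdot\nabla u\,\vp\,dx$ is nonnegative. Discarding it, using \eqref{growth} and letting $\eps\to0$, we obtain the claim.

Section 3 therefore applies to $u^+$, whose oscillation on $\overline\Om$ is at most $K({\rm diam}\,\Om)^\al$. Define $U$ and $E$ from $u^+$ and fix one point $(z,r)\in D$. Taking $\vp=\vp_{z,r}$ in \eqref{basic} and keeping the zero order term, we get as in \eqref{test}
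$$
\la\,U(z,r)\le C\,\frac{1+E}r+C\,r^{-N/q}.
$$
The proof of Lemma \ref{grad} bounds $E$, so the right-hand side is at most a constant $K_2$ depending only on $p$, $q$, $N$, $\beta$, $\Om$ and $\|f\|_{L^q(\Om)}$. Since $U(z,r)$ is an average of $u^+$, we conclude that $u^+\le K_2/\la+K({\rm diam}\,\Om)^\al$ in $\Om$.
\end{proof}

\end{document}
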